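\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sech}{\,\mathrm{sech}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Exact soliton rays that stay chaotic over infinite distance
in periodic optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kerr medium whose refractive index is modulated along and across the
propagation axis is proved to carry solitons whose rays remain chaotic over an
infinite distance. With two transverse dimensions and neither gain nor loss,
every ray of bounded slope without conjugate points guides an exact,
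self-narrowing solution of the nonlinear Schr\"odinger equation. These solutions
perform any prescribed walk on the lattice, whatever the depth and period of the
modulation. In a film, chaotic rays are followed forever under arbitrarily weak
gain. Without gain, a plain sech beam of width $h$ follows them within $O(h^2)$
over a distance $1/h$.
\end{abstract}
\maketitle

A self-trapped beam that is much narrower than the inhomogeneities of its medium
moves like a particle, the propagation distance serving as time. Khomeriki and
Leon \cite{KL} found that in a film modulated in both directions this particle
is a parametrically driven pendulum. From a formal expansion and from
simulations they concluded that soliton rays can be chaotic. Related
observations are reported in \cite{SB,TRV}. Chaos, however, concerns infinite
distances, and it amplifies exponentially the terms that a particle description
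neglects.

Rigorous works on the nonlinear Schr\"odinger (NLS) equation compare a soliton
with a general Newtonian trajectory over a number of lattice crossings that is
at most logarithmic in the ratio of scales \cite{FGJS,HZ,AS}. Longer times are
reached for the mechanical energy in a static potential \cite{BM}, and for
solitons escaping a well \cite{NR}. The symbolic dynamics constructed for
Hamiltonian wave equations in \cite{GGMP,BGGH} lasts for a long but finite time.
We know of no earlier proof that a soliton of a conservative NLS equation can
move chaotically forever.

We give such a proof for the lattice of \cite{KL}. The mechanism is that a beam
of critical power, sent along a ray that locally minimizes the optical path,
narrows so quickly that the corrections to geometric optics decay faster than
the chaos amplifies them. This needs a second transverse dimension. In the
strictly one-dimensional film we obtain infinite distance with a weak gain, and
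a power of the ratio of scales without it.

Several of the tools are classical. The change of frame is the lens transform
\cite{Carles}, and the leading law for the width is that of modulation theory
\cite{FP}. Solving backwards from a refined profile is the method of
\cite{Merle,RS}. Concentration at critical power is known in finite time in a
potential \cite{BCD}, and in infinite time on the flat torus \cite{Chen}. For
the pendulum we use variational gluing as in \cite{Mather,BS}, and verify its
nondegeneracy condition by a complex continuation in the spirit of
\cite{Ushiki}. Chaos of parametric pendulums under conditions on the forcing is
proved in \cite{Furi,MRZ}.

The envelope of the field obeys
\begin{equation}\label{nls}
i\psi_z+\tfrac12\Delta\psi+|\psi|^2\psi=V(x_1,z)\,\psi+\tfrac i2\kappa\psi,
\qquad V=a(z)(1+\cos x_1),\qquad x\in\R^d .
\end{equation}
Here $a\ge0$ is any smooth, $T$-periodic, \textit{nonconstant} function and
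$\kappa\ge0$ is a gain. The film is $d=1$. The case $d=2$ describes a bulk
medium, or pulses in the film with anomalous dispersion, $x_2$ being the
retarded time. The lattice $\chi V_0\sin^2(Kx)\sin^2(\Omega z)$ of \cite{KL}
takes this form in the variables $2Kx-\pi$ and $4K^2z$, with
$a=A\varpi^2\sin^2\varpi z$, $\varpi=\Omega/4K^2$ and
$A=2\chi V_0K^2/\Omega^2$. A \textit{ray} $X(z)$, $z\in\R$, and its Jacobi
fields $J$ solve
\begin{equation}\label{ray}
X''=a(z)\sin X,\qquad J''=bJ,\qquad b=a\cos X .
\end{equation}
The ray has \textit{no conjugate points} if no nonzero Jacobi field vanishes
twice. Equivalently, $\int(\phi'^2+b\phi^2)\,dz\ge0$ for all $\phi$ of compact
support.

Let $Q$ be the positive radial decaying solution of $\frac12\Delta Q+Q^3=Q$. It
is $\sqrt2\sech(\sqrt2y)$ for $d=1$ and the Townes profile for $d=2$. We write
$\ip fg=\re\int f\bar g$, $\|f\|^2=\ip ff$ and
$\|f\|_\Sigma=\|f\|_{H^1}+\|yf\|$. We say that a solution
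$\psi\in C([0,\infty);H^1)$ of (\ref{nls}) \textit{follows $X$ with width
$\eps(z)$} if
\begin{equation}\label{frame}
\psi=\frac1\lambda\,u(z,y)\,
\exp i\big(\gamma+\lambda\xi'y_1+\tfrac12\lambda\lambda'|y|^2\big),
\qquad y=\frac{x-\xi\,\mathbf e_1}{\lambda},
\end{equation}
with real functions $\xi,\lambda,\gamma$ of $z$, with $\|u\|=\|Q\|$, and if
\textit{for all} $z\ge0$
\begin{equation}\label{follow}
|\xi-X|+|\xi'-X'|+|\lambda-\eps|+|\lambda'-\eps'|\le C\eps^2,\qquad
\|u-Q\|_\Sigma\le C\eps^4 .
\end{equation}
Constants never depend on $z$ or on the initial width $h=\eps(0)$.

\begin{theorem}\label{walk}
Let $d=2$, $\kappa=0$ and $\delta>0$. There are an integer $M$ and $h_0>0$ with
the following property. For every $0<h\le h_0$ and every infinite sequence of
integers with $j_{k+1}-j_k\in\{-1,0,1\}$, equation (\ref{nls}) has a solution
that follows a ray, with initial width $h$, and whose centroid
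$\bar x=\int x_1|\psi|^2/\int|\psi|^2$ satisfies
\[
|\bar x(kMT)-2\pi j_k|\le\delta\qquad\text{for all }k\ge0 .
\]
\end{theorem}

So at each step the beam moves one cell to the left, stays, or moves one cell to
the right, as prescribed. This rests on an exact form of the eikonal law.

\begin{theorem}\label{fermat}
Let $d=2$, $\kappa=0$, and let $X$ be a ray of bounded slope without conjugate
points. The equation $\rho''=\frac12b\rho$ has a positive, exponentially
decaying solution with $\rho(0)=1$, and for every $0<h\le h_0$ some solution of
(\ref{nls}) follows $X$ with width $h\rho$. The decay estimate, $h_0$ and $C$
depend only on $a$ and on a bound for $|X'|$.
\end{theorem}

A \textit{horseshoe} will mean a compact, invariant, uniformly hyperbolic set of
positive entropy for the period map of (\ref{ray}), acting on
$(X\bmod2\pi,X')$.

\begin{theorem}\label{film}
Let $d=1$.

(i) There is $\sigma>0$, depending only on $a$, such that for every $\kappa>0$
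with $\sigma/\kappa\notin\Z$ there is a horseshoe all of whose rays are followed
with width $he^{-\kappa z}$, for all small $h$.

(ii) For $\kappa=0$ there is a horseshoe with the following property. For each
of its rays $X$ and all small $h$, there is an input
$\psi(x,0)=h^{-1}Q((x-x_0)/h)e^{ik_0x}$ such that
\[
|x_c(z)-X(z)|\le Ch^2\qquad\text{for }0\le z\le1/h,
\]
the centre $x_c$ being defined by $\int\tanh(x-x_c)|\psi|^2dx=0$. Up to phase,
tilt and translation, the rescaled profile stays within $Ch^{3/2}$ of $Q$ in
$H^1$ on this interval.
\end{theorem}

We begin with the perturbative construction, which has to be carried to
arbitrary order and uniformly in $z$. Let $\mathcal B$ denote the functions of
$z\ge0$ that are bounded with all their derivatives.

\begin{lemma}\label{build}
Let $X$ be a ray of bounded slope. Let $\rho>0$ satisfy $\rho(0)=1$,
$p:=\rho'/\rho\in\mathcal B$ and $\rho\le Ce^{-\mu z}$ with $\mu>0$. Assume
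either $d=2$, $\kappa=0$, $\rho''=\frac12b\rho$, or $d=1$,
$\rho=e^{-\kappa z}$. Suppose that for every integer $m\ge2$ and all
$f_1,f_2\in\mathcal B$ the equations
\begin{equation}\label{solv}
(\partial_z^2-b)(\rho^m\xi_m)=\rho^mf_1,\qquad
(\partial_z^2-\tfrac12b)(\rho^m\lambda_m)=\rho^mf_2
\end{equation}
have bounded solutions $\xi_m,\lambda_m$, the second being required only for
$d=2$. Then for all small $h$ some solution of (\ref{nls}) follows $X$ with
width $\eps=h\rho$.
\end{lemma}

\textit{Proof.} Since $b\in\mathcal B$, bounded solutions of (\ref{solv}) belong
to $\mathcal B$. Insert (\ref{frame}) in (\ref{nls}) with
$\gamma'=(1+\omega)\lambda^{-2}+\frac12\xi'^2-V(\xi,z)$. For $d=2$ we take
$\omega=0$. For $d=1$ we keep $\omega(z)$ free and take $\lambda=\eps$, which
cancels the gain. In both cases
\begin{gather}
i\lambda^2u_z+\tfrac12\Delta u-u+|u|^2u-Uu=0,\label{ueq}\\
U=\omega+\lambda^2\big[V(\xi+\lambda y_1,z)-V(\xi,z)+\lambda\xi''y_1
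+\tfrac12\lambda\lambda''|y|^2\big].\nonumber
\end{gather}
For $d=2$ all functions will be even in $y_2$. Put
\[
Lw=-\tfrac12\Delta w+w-2Q^2w-Q^2\bar w,\qquad S=Q+y\cdot\nabla Q .
\]
Then $LS=-2Q$ and $\ip SQ=(1-\frac d2)\|Q\|^2$, and for $d=2$ we have
$\ip S{|y|^2Q}=-\|yQ\|^2$. We use two known facts \cite{Weinstein,Kwong}. The
kernel of $L$ in our class is spanned by $iQ$ and $\partial_1Q$, and $L$ has a
continuous inverse on the Schwartz functions orthogonal to it. Moreover
\begin{equation}\label{coer}
\ip{Lr}r\ge c\|r\|_{H^1}^2-C\ip rQ^2
\end{equation}
whenever $r$ is orthogonal to $iQ$, to $y_1Q$ and, for $d=2$, to $|y|^2Q$.

We seek an approximate solution $v$ of (\ref{ueq}) by means of finite sums
\[
\xi=X+\sum_{m\ge2}\eps^m\xi_m,\quad
\lambda=\eps+\sum_{m\ge2}\eps^m\lambda_m,\quad
\omega=\sum_{m\ge4}\eps^m\omega_m,\quad
v=Q+\sum_{m\ge4}\eps^mv_m .
\]
The coefficients are independent of $h$ and lie in $\mathcal B$, the $v_m$
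taking values in the Schwartz space. Because
$\partial_z(\eps^mf)=\eps^m(f'+mpf)$, Taylor's formula expands the left side $R$
of (\ref{ueq}), evaluated at $v$, in the same form. The remainders are uniform
in $z$ in each Schwartz seminorm. Suppose that
\begin{equation}\label{ind}
R=\eps^kR_k+O(\eps^{k+1}),\qquad \|v\|^2-\|Q\|^2=\eps^kP_k+O(\eps^{k+1}).
\end{equation}
By the ray equation, this holds for empty sums with $k=4$, $P_4=0$ and
$R_4=\frac12[by_1^2-(\rho''/\rho)|y|^2]Q$. The identity
$\ip R{iv}=\frac12\lambda^2\partial_z\|v\|^2=O(\eps^{k+2})$ shows that
$\ip{R_k}{iQ}=0$.

Set $m=k-3$ and add the terms with coefficients $v_k$, $\xi_m$, and $\omega_k$
or $\lambda_m$. The lower orders are unchanged, and order $k$ vanishes in
(\ref{ind}) if
\begin{equation}\label{step}
Lv_k=R_k-(f_1y_1+\Theta)Q,\qquad \ip{Lv_k}S=P_k .
\end{equation}
Here $f_1,f_2$ are related to $\xi_m,\lambda_m$ by (\ref{solv}), and
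\[
\Theta=\omega_k\quad(d=1),\qquad
\Theta=\tfrac12f_2|y|^2+b\lambda_m(y_2^2-y_1^2)\quad(d=2).
\]
Orthogonality of the right side to $\partial_1Q$ determines
$f_1\in\mathcal B$. The second condition determines $\omega_k$ or $f_2$, since
$(y_2^2-y_1^2)Q$ is orthogonal to $S$. For $k=4$ parity gives $f_1=0$. When
$d=2$ we also get $f_2=0$, because the equation for $\rho$ makes
$R_4=\frac14b(y_1^2-y_2^2)Q$. So no term with $m=1$ is needed. For $k\ge5$ the
hypothesis provides $\xi_m$ and $\lambda_m$. We then solve (\ref{step}) with
$v_k\perp\ker L$. By induction (\ref{ind}) holds with any $k=N$.

It remains to find an exact solution near $v$. Put $\nu=\lambda^2$ and let a dot
denote $\nu\partial_z$. Once $h$ is small in terms of $N$, we have
$\eps/2\le\lambda\le2\eps$ and
\[
|\dot\nu|\le C\nu^2,\quad |U|\le C\nu^2(1+|y|^2),\quad
|\nabla U|\le C\nu^2(1+|y|),\quad v-Q=O(\nu^2),\quad v_z=O(\nu^2),
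\]
\textit{with constants independent of $N$}. Let $\eta=h^8e^{-\Gamma z}$ with
$\Gamma\ge1+8\sup|p|$, so that $\eta\le\eps^8$. Given $\Gamma$, we take $N$ so
large and $h$ so small that $\|R\|_\Sigma$ and
$\big|\|v\|^2-\|Q\|^2\big|$ are at most $\nu\eta$ for all $z\ge0$. This is
possible because $\rho$ decays exponentially.

Solve (\ref{ueq}) backwards from $u(Z)=v(Z)$. The solution exists and remains a
Schwartz function as long as its $H^1$ norm is finite \cite{Caz,Carles}. Write
\[
u=e^{i\theta}(v+w),\qquad w=\alpha S+\beta\,\partial_1Q+r,\qquad
\theta=\arg\textstyle\int uQ,
\]
where $r$ satisfies the orthogonality conditions of (\ref{coer}) and $\alpha=0$
if $d=1$. With $\tau=\dot\theta-2\alpha$ we obtain
\begin{gather}
i\dot w=Lr-\mathcal N+Ur+\tau Q+\mathcal F,\qquad
\mathcal N=2v|w|^2+\bar vw^2+|w|^2w,\label{weq}\\
\mathcal F=U(w-r)+\dot\theta(v-Q+w)-2(|v|^2-Q^2)w-(v^2-Q^2)\bar w-R .\nonumber
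\end{gather}
Put $\mathcal D=\nu^2(\|yw\|^2+\alpha^2+\beta^2)$ and assume, on an interval
ending at $Z$, that
\begin{equation}\label{boot}
\|r\|_{H^1}^2+\mathcal D\le\eta^2 .
\end{equation}
The constants in the next estimates do not depend on $\Gamma$, $N$ or $Z$. From
(\ref{boot}) and $\eta\le C\nu^4$,
\[
\|w\|_\Sigma+\|r\|_\Sigma\le C\eta/\nu,\quad \|w\|_\Sigma^3\le C\nu\eta^2,\quad
\|\mathcal N\|\le C\nu^2\eta,\quad
\|\mathcal F\|_\Sigma\le C(\nu\eta+\nu^2|\tau|).
\]
Pairing (\ref{weq}) with $Q$, $iy_1Q$ and, for $d=2$, $i|y|^2Q$ gives
$|\tau|+|\dot\alpha|+|\dot\beta|\le C\eta$. Conservation of $\|u\|$ gives
$2\ip wv+\|w\|^2=O(\nu\eta)$. Since $\alpha\ip SQ=0$ in both dimensions, it
follows that $|\ip rQ|\le C\nu\eta$.

Now consider
\[
H=\tfrac12\ip{Lr}r-\int\big[\re(\bar vw)|w|^2+\tfrac14|w|^4\big].
\]
The gradient of the integral with respect to $w$ is $\mathcal N$, so that
\[
\dot H=-\ip{Lr-\mathcal N}{i(Ur+\tau Q+\mathcal F)}+2\dot\alpha\ip rQ
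+O(\|w\|_{H^1}^3).
\]
Every term is $O(\nu\eta^2)$. This follows from the preceding bounds, from the
decay of $v$, and from
\[
\ip{Lr}{iQ}=0,\quad
\ip{Lr}{iUr}=\tfrac12\ip{\nabla r}{ir\nabla U}-\ip{Q^2\bar r}{iUr},\quad
\ip{|w|^2w}{iUr}=\ip{|w|^2w}{iU(r-w)} .
\]
Next pair (\ref{weq}) with $i|y|^2w$. The terms $\ip{Ur}{i|y|^2r}$ and
$\ip{|w|^2w}{i|y|^2w}$ vanish, and one integration by parts gives
$|\ip{Lr}{i|y|^2w}|\le C\eta^2/\nu$. The other terms obey the same bound. Hence
$|\dot{\mathcal D}|\le C\nu\eta^2$ as well.

Thus $|\partial_z(H+\mathcal D)|\le C\eta^2$, and $H+\mathcal D$ vanishes at
$Z$. Integrating and using (\ref{coer}),
\[
\|r\|_{H^1}^2+\mathcal D\le C(\Gamma^{-1}+h^2)\,\eta^2 .
\]
We fix $\Gamma$ large, then $N$, then $h_0$, so that the factor is below $1/2$.
By continuity (\ref{boot}) holds on all of $[0,Z]$. Also $\theta(Z)=0$ and
$|\theta_z|\le C\eta/\eps^4$, a bound that decays at rate at least $\Gamma/2$.
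So $|\theta|\le C\eps^4$, and (\ref{follow}) holds on $[0,Z]$.

As $Z\to\infty$ the corresponding $\psi$ are bounded in $\Sigma$, with $\psi_z$
bounded in $H^{-1}$, on each compact interval. A subsequence converges locally
uniformly in $L^2\cap L^6$. The limit solves (\ref{nls}), satisfies
(\ref{follow}) and $\|u\|=\|Q\|$, and is continuous in $H^1$ by uniqueness
\cite{Caz}.\fin

We now turn to the pendulum. Up to a term independent of the path, the paraxial
optical length is the action $\int[\frac12q'^2+a(1-\cos q)]\,dz$. It is
unchanged when part of a path is reflected about a multiple of $\pi$, which we
call folding. Let $\Phi(t)$ be the least action on $\R$ among paths with
$q(t)=\pi$. This function is continuous and $T$-periodic. The direct method
gives a minimizer, which we fold into $[0,\pi]$ before $t$ and into $[\pi,2\pi]$
after $t$. Its action being finite, it tends to $0$ at $-\infty$ and to $2\pi$
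at $+\infty$.

\begin{lemma}\label{split}
The function $\Phi$ is not constant.
\end{lemma}

\textit{Proof.} Suppose it is. A compactly supported variation of one of these
minimizers still takes the value $\pi$, so it has no smaller action. Each
minimizer therefore solves $q''=a\sin q$. Being convex and then concave, it is
increasing. This gives uncountably many increasing connections from $0$ to
$2\pi$, which we continue to complex values of $q$, with $z$ real.

The equation $e''=ae$ has positive Floquet solutions $e_\pm$ with multipliers
$\Lambda^{\pm1}$, $\Lambda>1$. By Poincar\'e's parametrization of invariant
manifolds, the complex solutions tending to $0$ at $-\infty$ form a holomorphic
family $q(z,s)\sim se_+(z)$, $s\in\mathbb C$, each on its maximal interval, with
$q(z+T,s)=q(z,\Lambda s)$. Those tending to $2\pi$ at $+\infty$ are likewise
$2\pi-\tilde q(z,\tilde s)$, with $\tilde q\sim\tilde se_-$. Both $q$ and
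$\tilde q$ are real for real parameters and imaginary for imaginary ones.
Writing $q=q_1+iq_2$,
\begin{equation}\label{cplx}
q_1''=a\cosh q_2\,\sin q_1,\qquad q_2''=a\cos q_1\,\sinh q_2 .
\end{equation}
Let $\HH=\{\re s>0\}$. Let $\mathcal S\subset\HH$ be the uncountable set of $s$
for which $q$ is global, tends to $2\pi$, and has $q_1$ nondecreasing. By
uniqueness, $q_1'\ne0$ wherever $q_1\in\pi\Z$. Hence $0<q_1<2\pi$ and $q_1'>0$
for $s\in\mathcal S$, and the parameter $\tilde s=g(s)$ lies in $\HH$.

We first describe $q_2$ for nonreal $s\in\mathcal S$. With $\vartheta=\pi-q_1$,
the Wronskian $W=q_2'\vartheta-q_2\vartheta'$ vanishes at $\pm\infty$ and
\[
W'=a\,q_2\vartheta\Big[\cosh q_2\,\frac{\sin\vartheta}\vartheta
-\cos\vartheta\,\frac{\sinh q_2}{q_2}\Big].
\]
The bracket is positive for $q_2\ne0$, $|\vartheta|<\pi$. Say $q_2>0$ near
$-\infty$. At a first zero of $q_2$ with $\vartheta\ge0$ we would have both
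$W>0$ and $W=q_2'\vartheta\le0$. The same argument from $+\infty$ excludes zeros
with $\vartheta\le0$. So $q_2$ never vanishes. By (\ref{cplx}), $|q_2|$ is
convex, concave, then convex as $q_1$ passes $\pi/2$ and $3\pi/2$. Thus
$|q_2|$ \textit{first rises and then falls}, and it is falling when
$q_1\ge3\pi/2$.

The set $\mathcal S$ is closed in $\HH$. Indeed, a limiting solution has $q_1$
nondecreasing in $(0,2\pi]$ and, say, $q_2\ge0$. Near a finite end of its
interval of existence, one of three cases would hold. If $q_1\le\pi/2$, then
$q_2-Cq_1$ is concave for large $C$. If $\pi/2\le q_1\le3\pi/2$, then $q_2$ is
concave. If $q_1>3\pi/2$, then $q_2$ is nonincreasing. In each case $q$ stays
bounded, so the solution is global. By convexity $q_1$ passes $\pi$. Then
(\ref{cplx}) and $\int^\infty a=\infty$ force $q_1\to2\pi$ and $q_2\to0$.

Near any $s_0\in\mathcal S$, membership in $\mathcal S$ is equivalent to
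$(q,q')$ lying on the local stable manifold of $2\pi$ at a fixed large $z$. This
is necessary because the monotonicity of $q_1$ and $|q_2|$ keeps $q$ near $2\pi$
afterwards. It is sufficient because $q_1'>0$ persists on compact intervals,
while on the two tails it follows from $\re s>0$, $\re\tilde s>0$ and
(\ref{cplx}). So $\mathcal S$ is locally the zero set of a holomorphic function.
Being closed and uncountable, it is all of $\HH$.

The function $g$ is now holomorphic and positive on the positive axis, and
$g(\Lambda s)=g(s)/\Lambda$. The self-map $g(1)/g$ of $\HH$ fixes $1$ and
$\Lambda$, so $g(s)=g(1)/s$ by the Schwarz lemma. Fix $z$ and consider
$\zeta(s)=\tan(q(z,s)/4)$, which maps $\HH$ into $\HH$. We claim that
$\re\zeta\to0$ as $s$ tends to any $s_*\in i\R$. This is clear for $s_*=0$.
Otherwise pass to a subsequence. If $|q_2(z)|\to\infty$, then $\zeta\to\pm i$.
If $q_2(z)$ is bounded, the shape of $|q_2|$ bounds $q$ on $(-\infty,z]$ or on
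$[z,\infty)$. Then $q(z,s)$ tends to the imaginary number $q(z,s_*)$ or to
$2\pi-\tilde q(z,g(1)/s_*)$. The last $\tilde q$ is imaginary, and nonzero
because its modulus is convex and tends to zero. This proves the claim.

A positive harmonic function on $\HH$ that vanishes on $i\R$ is a multiple of
$\re s$. Therefore $q=4\arctan(se^{\ell(z)})$ with $\ell$ real. The pendulum
equation becomes $\ell''=(\ell'^2-a)\tanh(\ell+\log s)$ for all $s>0$. So
$\ell''=0$ and $a=\ell'^2$ is constant, a contradiction.\fin

\begin{lemma}\label{glue}
Given $\delta>0$ there is $M$ such that every sequence $(j_k)_{k\in\Z}$ with
steps in $\{-1,0,1\}$ is realized by a ray without conjugate points, with
$|X(kMT)-2\pi j_k|\le\delta$ for all $k$ and with $|X'|$ bounded in terms of $a$
only.
\end{lemma}

\textit{Proof.} Let $t^*\in[0,T)$ maximize $\Phi$ and let
$t_*\in(t^*,t^*+T)$ minimize it. Take $M$ even and put $z_k=kMT$. Remove from
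$\R$ the windows $z_k+\frac12MT+(t^*,t^*+T)$, and call $I_k$ the remaining
interval that contains $z_k$. Minimize the action on $[z_{-n},z_n]$ subject to
$q(z_{\pm n})=2\pi j_{\pm n}$ and to $|q-2\pi j_k|\le\pi$ at the ends of each
$I_k$. After folding, this inequality holds throughout $I_k$. There $q$ solves
(\ref{ray}), so $|q-2\pi j_k|$ is convex.

Comparison with a path resting at $2\pi j_k$, except near the ends of $I_k$,
bounds the action on $I_k$ independently of $M$. For $|k|<n$, each side of $z_k$
in $I_k$ thus contains a period of action $O(1/M)$, on which $q-2\pi j_k$ is
small. By convexity $q(z_k)-2\pi j_k=o(1)$ as $M\to\infty$, uniformly in $k$,
$n$ and the sequence.

On $[z_k,z_{k+1}]$ the action is at most $\Phi(t_*)+o(1)$. To see this, compare
with a translated and possibly reflected minimizer for $\Phi(t_*)$, or with a
constant if $j_{k+1}=j_k$, adjusted on unit intervals at both ends. If a
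constraint were attained at an edge of the window, then joining
$q|_{[z_k,z_{k+1}]}$ to constants would give a competitor for $\Phi(t^*)$. The
action would then be at least $\Phi(t^*)-o(1)$, which Lemma \ref{split} excludes
for large $M$.

So $q$ is an unconstrained local minimizer. It solves (\ref{ray}) and has
nonnegative second variation. The bounds on $q-2\pi j_k$ in $I_k$ and
$|q''|\le\max a$ bound $q'$. A subsequence converges as $n\to\infty$ to the
required ray.\fin

These rays already settle the case of the film.

\textit{Proof of Theorem \ref{film}.} By Lemma \ref{glue} with $\delta=1$, the
$M$th power of the period map has a compact invariant set that factors onto the
full shift on three symbols. The variational principle, Ruelle's inequality and
preservation of area give a compactly supported ergodic measure of positive
entropy, with exponents $\pm\sigma\neq0$ per unit length. Katok's theorem
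\cite{Katok}, in the form of Theorem 3.3 of \cite{ACW}, provides horseshoes
arbitrarily near its support on which the growth rates of some iterate, along
the two invariant directions, are uniformly as close to $\pm\sigma$ as we wish.
(The phase space is made compact by cutting off the vector field at large
slopes.)

Along a ray of such a horseshoe, take the solutions $\mathbf J_\pm=(J,J')$ in
these two directions. Divide each by the exponential of the mean of
$\log|\mathbf J_\pm|$ over $[z,z+nT]$, with $n$ large. This gives a bounded
frame with bounded inverse, in which the Jacobi equation reads
\begin{equation}\label{diag}
Y_\pm'=\pm\sigma_\pm(z)Y_\pm,\qquad |\sigma_\pm-\sigma|\le\delta',
\end{equation}
with $\delta'<\sigma/2$ as small as we wish. For (i) choose
$\delta'<\min_m|m\kappa-\sigma|$. The first equation of (\ref{solv}) becomes
$Y_\pm'=(m\kappa\pm\sigma_\pm)Y_\pm+O(1)$. Each coefficient has a fixed sign and
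is bounded away from zero, so there is a bounded solution and Lemma \ref{build}
applies.

For (ii), let $[f]=\int f|\psi|^2/\int|\psi|^2$, and let
$k_c=\im\int\bar\psi\psi_x/\int|\psi|^2$, so that $k_c'=-[V_x]$. Write
$\psi=h^{-1}e^{ik_cx}u(y)$ with $y=(x-x_c)/h$. Then $\|u\|=\|Q\|$ and
$\im\int\bar uu_y=0$. Put
\[
E(u)=\tfrac12\int(|u_y|^2-|u|^4),\qquad
\mathcal I=\frac{E(u)-E(Q)}{h^2\|Q\|^2}\ge0 .
\]
We have $\mathcal I(0)=0$, and the energy balance of (\ref{nls}) is
$(\mathcal I+\frac12k_c^2+[V])'=[V_z]$.

Suppose that $\mathcal I\le1$ and $|k_c-X'|\le1$. Since $Q$ is a nondegenerate
minimizer of $E$ at fixed norm \cite{Weinstein,Caz}, we have
$u=e^{i\theta}(Q+w)(\cdot-y_0)$ with $\|w\|_{H^1}^2\le Ch^2\mathcal I$. If $f$
is bounded with two derivatives, then
$[f]=f(x_c+hy_0)+O(h^2+h\|w\|+\|w\|^2)$. The choice $f=\tanh(\cdot-x_c)$ gives
$y_0=O(h)$, and hence $[f]=f(x_c)+O(h^2)$. Differentiating the definition of
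$x_c$,
\[
(x_c'-k_c)\,[\sech^2(x-x_c)]
=-\frac1{h\|Q\|^2}\int\tanh^2(hy)\,\im(\bar uu_y)\,dy
=O\big(h\|w\|_{H^1}+h^{-1}\|w\|_{H^1}^2\big).
\]
So $x_c'-k_c=O(h^2+h\mathcal I)$, and
\[
\big(\mathcal I+[V]-V(x_c,z)\big)'
=[V_z]-V_z(x_c,z)+k_c[V_x]-x_c'V_x(x_c,z)=O(h^2+h\mathcal I).
\]
Gronwall's lemma gives $\mathcal I\le Ch$ for $z\le1/h$. This closes the
assumption on $\mathcal I$ and bounds the profile. It also gives
$x_c'=k_c+O(h^2)$ and $k_c'=a\sin x_c+O(h^2)$.

In the frame of (\ref{diag}), the components of $(x_c-X,k_c-X')$ therefore obey
$Y_\pm'=\pm\sigma_\pm Y_\pm+O(h^2+|Y|^2)$. We finish by Wa\.zewski's shooting
argument. For $C_1$ large and $h$ small, the square $|Y_\pm|\le C_1h^2$ can be
left only through the sides $Y_+=\pm C_1h^2$, and they are crossed transversally
outwards. Choose $(x_0,k_0)$ so that $Y_-(0)=0$ while $Y_+(0)$ ranges across the
square. The values that exit before $z=1/h$ through either side form two
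disjoint, nonempty, relatively open sets. These cannot cover a segment, and any
remaining value proves (ii).\fin

For $d=2$ the narrowing has to come from geometric optics itself. A round beam
feels the average of the two transverse curvatures of the index, hence the
factor $\frac12$ in its width equation. Its finite size perturbs the ray by a
force of order $\rho^2$. We show that, in the absence of conjugate points, this
force decays faster than neighbouring rays diverge. Let $G(\cdot,s)$ be the
Jacobi field with $G(s,s)=0$ and $\partial_zG(s,s)=-1$. It is positive for
$z<s$.

\begin{lemma}\label{optics}
Under the hypotheses of Theorem \ref{fermat}, the equation
$\rho''=\frac12b\rho$ has a positive solution with $\rho(0)=1$ and
$p=\rho'/\rho\in\mathcal B$ such that, for $s\ge z$,
\begin{equation}\label{gap}
\rho(s)\le Ce^{-\mu(s-z)}\rho(z),\qquad
G(z,s)\,\rho(s)^2\le Ce^{-\mu(s-z)}\rho(z)^2 .
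\end{equation}
The constants $C$ and $\mu>0$ depend only on $a$ and on a bound for $|X'|$.
\end{lemma}

\textit{Proof.} The integral of $|b|$ over any period is bounded below.
Otherwise, by compactness, some ray would have $\cos X=0$ on an interval where
$a>0$, although $X''=\pm a$ there. Now let $\varsigma$ solve
$\varsigma'+\varsigma^2=b$, or the same equation with $b/2$. By comparison with
constant coefficients, $\varsigma$ is uniformly bounded at distance at least $1$
from the ends of its interval of existence. If it exists on $\R$, all its
derivatives are bounded too, and
\begin{equation}\label{shear}
\int_z^{z+T}\varsigma^2\ge c>0\qquad\text{for all }z .
\end{equation}
Indeed a small integral would make $\varsigma$ and $\varsigma'$, and thus $b$,
small on a period.

Since there are no conjugate points, $G(z,s)/G(0,s)$ converges as $s\to\infty$
to a positive Jacobi field $J$ on $\R$ \cite{Hopf}. Put $\varsigma=J'/J$. For
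$\phi=\sqrt J\,f$ of compact support, integration by parts gives
\[
\int\big(\phi'^2+\tfrac12b\phi^2\big)
=\int J\big(f'^2+\tfrac14\varsigma^2f^2\big)\ge c\int\phi^2 .
\]
The inequality follows from (\ref{shear}) and Poincar\'e's inequality on each
period, over which $J$ varies by a bounded factor. The form is thus coercive on
$H^1(\R)$, and the width equation has a solution $\rho\in H^1(0,\infty)$ with
$\rho(0)=1$. Extended to $\R$ it has no zero, since its part beyond a zero would
annihilate the form. Hence $p\in\mathcal B$, and $p$ satisfies (\ref{shear}).

Test the form with the function equal to $\rho$ on $[z,\infty)$ and rising
linearly from $0$ on $[z-1,z]$. This gives
$\int_z^\infty\rho^2\le C\rho(z)^2$, and the reverse inequality holds because
$p$ is bounded. The logarithmic derivative of $\int_z^\infty\rho^2$ is therefore
at most $-1/C$, which proves the first bound in (\ref{gap}).

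For the second, take $z\le s-1$ and put $\varsigma=\partial_zG/G$ and
$D=\varsigma-2p=\partial_z\log(G/\rho^2)$. The two Riccati equations give
\begin{equation}\label{key}
(\rho^2D)'=-\rho^2\big[(\varsigma-p)^2+p^2\big]\le-\rho^2p^2 .
\end{equation}
Integrate from $z$ to $s-1$, where $D$ is bounded. By (\ref{shear}) for $p$ and
the first bound in (\ref{gap}), we get $D(z)\ge c-Ce^{-2\mu(s-z)}$. A second
integration yields
\[
\frac{G(z,s)}{\rho(z)^2}\le Ce^{-c(s-z)}\,\frac{G(s-1,s)}{\rho(s-1)^2}.
\]
Since $G$ is bounded for $s-1\le z\le s$, the second bound follows after
reducing $\mu$.\fin

\textit{Proof of Theorems \ref{fermat} and \ref{walk}.} The kernel analogous to
$G$ for the width equation is
$G_\rho(z,s)=\rho(z)\rho(s)\int_z^s\rho^{-2}\le C\rho(z)/\rho(s)$. By
(\ref{gap}), for every $m\ge2$ the integrals
\[
\xi_m=\int_z^\infty G(z,s)\,\frac{\rho(s)^m}{\rho(z)^m}\,f_1(s)\,ds,\qquad
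\lambda_m=\int_z^\infty G_\rho(z,s)\,\frac{\rho(s)^m}{\rho(z)^m}\,f_2(s)\,ds
\]
converge to bounded solutions of (\ref{solv}). Lemma \ref{build} now gives
Theorem \ref{fermat}. Every bound used depends only on $a$ and on the bound for
$|X'|$. One $h_0$ therefore serves for all the rays of Lemma \ref{glue}, which
we apply with $\delta/2$. By (\ref{follow}), $\bar x-X=O(h^2)$ uniformly in $z$,
and Theorem \ref{walk} follows.\fin

The chaos of the ray is thus an exact property of the conservative wave
equation, and the error of geometric optics tends to zero along the propagation.
Every mean slope between $-2\pi/MT$ and $2\pi/MT$ occurs. At fixed $h$ the inputs
form a precompact set in $L^2$, so there are arbitrarily close inputs whose rays
separate without bound. No threshold in the driving amplitude is involved:
chaotic soliton rays exist at $A=0.5$, where \cite{KL} displays a regular one,
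as well as at $A=2$.

These results have limits. The inputs are specially chosen, and $h_0$ is not
explicit. The beams of infinite range narrow exponentially, so in a real medium
they eventually leave the paraxial regime in which (\ref{nls}) is derived. For
the lossless film, whose soliton cannot narrow, we have reached the distance
$1/h$ only. Whether its rays can stay chaotic forever remains open.

\end{document}
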